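# Relaxation of topology optimization for quasistatic elastoplasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study topology optimization for an elastoplastic body with kinematic hardening, with true voids and without perimeter penalization. We prove that every history of stress and plastic strain which satisfies equilibrium and the yield condition is a strong limit of quasistatic evolutions of Lipschitz shapes if and only if the loads at different times satisfy no linear relation. Generic loads and moving loads have this property. For them, both kinematic compatibility and the flow rule disappear from the design problem. We also characterize all limit histories for loads built from finitely many patterns, obtain a formula of Kohn–Strang type for monotone proportional loading, and identify the limit of the two-phase problem as the weak phase vanishes.

## 1. Introduction

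Topology optimization (TO) asks how a material should be distributed in a design region $\Omega\subset\mathbb R^n$ in order to respond as well as possible to given loads. Minimizing sequences usually develop fine structure. A basic question is therefore which responses can be approached by actual shapes.

We address this question for linearized elastoplasticity with kinematic hardening. A body $\omega\subset\Omega$ is described by its displacement $u$, stress $\sigma$, and deviatoric plastic strain $p$, all vanishing at time $0$. They satisfy *equilibrium*, the *yield condition*, the *flow rule*, and *compatibility*:
$$\operatorname{div}\sigma=0\ \text{ in }\omega,\qquad \sigma\nu=g(t)\ \text{ on }\Gamma_N,\tag{1.1}$$
$$|\operatorname{dev}\sigma-hp|\le d,\tag{1.2}$$
$$(\operatorname{dev}\sigma-hp)\cdot\dot p=d|\dot p|,\tag{1.3}$$
$$\mathbb C^{-1}\sigma+p=e(u)\ \text{ in }\omega,\qquad u=0\ \text{ on }\Gamma_D.\tag{1.4}$$
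Here $e(u)$ is the symmetric gradient, $\mathbb C$ the elasticity tensor, $h>0$ the hardening modulus, and $d>0$ the yield stress. The rest of $\partial\omega$ is free of traction. The model TO problem is to minimize compliance plus weight,
$$\inf_\omega\Big\{\int_0^T\!\!\int_{\Gamma_N}g\cdot\dot u\,d\mathcal H^{n-1}dt+\ell|\omega|\Big\}.\tag{1.5}$$

Almi and Stefanelli [3] studied this compliance after two regularizations. They fill the void with a weak material and add a Modica–Mortola or perimeter term. They then prove existence, approximation results, and optimality conditions for the phase field. In the present paper both regularizations are removed.

The main result, Theorem 3.3, says that **the constraints (1.3) and (1.4) can be dropped exactly when the load is independent**, meaning that its values at different times satisfy no linear relation. For such a load, take any set $E$ and any history $(\sigma,p)$ on $E$ satisfying (1.1)–(1.2). Then there are Lipschitz shapes converging to $E$ in measure whose true evolutions converge to $(\sigma,p)$ strongly in $L^2$, uniformly in time, together with their dissipation. Any target functional which is continuous for this convergence may thus be minimized under (1.1)–(1.2) alone. These are the static conditions of limit and shakedown analysis, and for fixed $E$ they are convex.

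For an arbitrary load, compatibility is replaced by one family of orthogonality relations. This gives a complete description of the limits when the load is a combination of finitely many patterns (Theorem 3.4). We deduce that the static problem always gives the lower semicontinuous envelope of (1.5) as a function of the load. It gives the exact value for independent loads and for monotone proportional loads, whereas a single unloading can open a gap (Theorem 3.6). Theorem 6.1 connects these values with the regularized problem of [3].

Two constructions are needed. The first inserts in the body a mechanism of vanishing volume which imposes a prescribed nonlocal linear constraint on the stress. The second uses short self-equilibrated stress pulses to steer the plastic strain along a prescribed path without excess dissipation. Independence allows the load itself to generate these pulses through the mechanisms. The mechanisms undergo large displacements on small sets, so linearized kinematics is essential. We consider traction loads only.

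Let us compare with the literature. For elastic compliance, the complementary energy principle eliminates compatibility. This is the starting point of Kohn and Strang [12], of the homogenization method for compliance [1], and of the theory of light structures [4, 6]. No such principle is available for (1.5). Indeed, Theorem 3.6(c) shows that the static value can be strictly too low. For elastic stress constraints at finite contrast, a relaxation was given by Lipton [14]. In plasticity, shape optimization has been treated under a priori regularity [11], by regularized shape derivatives [15], and by shakedown methods [8]. In periodic homogenization the flow rule survives at the microscale [16].

The closest earlier ideas come from linear metamaterials. Milton and Cherkaev [19] realized all elasticity tensors, and Camar-Eddine and Seppecher [9] all objective nonlocal quadratic energies, using arbitrarily stiff constituents. Thin slipping walls appear in Sigmund [20] and in Milton, Briane, and Harutyunyan [17]. Milton and Camar-Eddine [18] use such walls to guide the stress of a single static load. The preprint of Bogdan [7] describes the effective tensors of solid–void mixtures by softening one strain at a time. Proposition 4.2 is a nonlocal counterpart of this operation and borrows the idea of slipping walls. These works do not treat plastic evolution.

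The paper is organized as follows.

- **Section 2** fixes the assumptions and states four auxiliary lemmas.
- **Section 3** formulates the problem and the main results.
- **Section 4** constructs the mechanisms and relaxes compatibility.
- **Section 5** constructs the pulses and relaxes the flow rule.
- **Section 6** treats optimal values and the vanishing weak phase.
- **The Appendix** proves the auxiliary lemmas.

## 2. Setting of the problem

Let $n\ge2$ and let $\Omega$ be a bounded connected Lipschitz open set. The sets $\Gamma_D,\Gamma_N\subset\partial\Omega$ are disjoint, nonempty, and relatively open. We write $\mathbb M_S$ and $\mathbb M_D$ for symmetric and symmetric trace-free matrices. The tensor $\mathbb C$ is constant, symmetric, and positive definite, and $\mathbb A:=\mathbb C^{-1}$. Set
$$H:=L^2(\Omega;\mathbb M_S),\qquad H_D:=L^2(\Omega;\mathbb M_D),\qquad G:=L^2(\Gamma_N;\mathbb R^n),$$
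with scalar products $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|$. For a Hilbert space $X$, let $H^1_*(X)$ consist of the elements of $H^1(0,T;X)$ vanishing at $0$. A *load* is an element $g\in H^1_*(G)$.

A *shape* is a connected Lipschitz open set $\omega\subset\Omega$ such that $\Omega\setminus\omega$ is compact. It thus contains a layer along $\partial\Omega$, which may be arbitrarily thin. For an open set $O\subset\Omega$ with $\Omega\setminus O$ compact, put $\mathcal U(O):=\{u\in H^1(O;\mathbb R^n):u=0\text{ on }\Gamma_D\}$. For measurable $E\subset\Omega$ and $f\in G$, define
$$\mathcal S_f(E):=\{\sigma\in H:\ \sigma=0\text{ a.e. outside }E,\ \ \langle\sigma,e(v)\rangle=\langle f,v\rangle\ \ \forall v\in\mathcal U(\Omega)\}.$$
If $\omega$ is a shape, Korn's inequality gives $\mathcal S_f(\omega)=\Lambda_\omega f+\mathcal S_0(\omega)$, where $\Lambda_\omega f$ is the purely elastic stress. It also gives
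$$\mathcal S_0(\omega)^\perp=\{e\in H:\ e=e(u)\text{ in }\omega\text{ for some }u\in\mathcal U(\omega)\}.\tag{2.1}$$
The stored energy and the total dissipation are
$$\mathcal Q(\sigma,p):=\tfrac12\langle\mathbb A\sigma,\sigma\rangle+\tfrac h2\|p\|^2,\qquad \mathcal V(p):=d\int_0^T\!\!\int_\Omega|\dot p|\,dx\,dt.$$

Let $\Sigma\in H^1_*(H)$ and let $V\subset H$ be a closed subspace. The *$(\Sigma,V)$-evolution* is the pair $(\sigma,p)\in H^1_*(H\times H_D)$ satisfying (1.2), (1.3), and
$$\sigma(t)\in\Sigma(t)+V,\qquad \mathbb A\sigma(t)+p(t)\perp V.$$
Let $\Pi$ be the projection onto $V$ which is orthogonal for $\langle\mathbb A\cdot,\cdot\rangle$. The last two conditions are equivalent to
$$\sigma=(1-\Pi)\Sigma-\Pi\mathbb Cp.\tag{2.2}$$
Hence $\rho:=\operatorname{dev}\sigma-hp=L-\mathsf Bp$, where $L:=\operatorname{dev}(1-\Pi)\Sigma$ and $\mathsf B:=h+\operatorname{dev}\Pi\mathbb C$. The operator $\mathsf B$ is bounded and symmetric on $H_D$, and $\mathsf B\ge h$. The classical theory of quadratic rate-independent problems [10, 13] gives a unique solution. Since $\dot\rho\cdot\dot p=0$ almost everywhere,
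$$h\|\dot p(t)\|\le\|\dot L(t)\|.\tag{2.3}$$

The following lemmas are proved in the Appendix.

**Lemma 2.1 (Stability).** *Let $(\sigma_j,p_j)$ and $(\sigma,p)$ be the evolutions for $(\Sigma_j,V_j)$ and $(\Sigma,V)$. Assume either that*

(a) *$\Pi_j\to\Pi$ strongly and $(1-\Pi_j)\Sigma_j\to(1-\Pi)\Sigma$ in $H^1_*(H)$, or that*

(b) *$V_j=V$ and $(1-\Pi)(\Sigma_j-\Sigma)\to0$ in $L^\infty((0,T)\times\Omega)$.*

*Then $(\sigma_j,p_j)\to(\sigma,p)$ in $C([0,T];H\times H_D)$ and $\mathcal V(p_j)\to\mathcal V(p)$.*

For $\varsigma\in H^1_*(H_D)$, let $\mathcal P\varsigma$ be the plastic strain of the $(\varsigma,\{0\})$-evolution. This is the play operator, and it acts separately at each point $x$. Put $\|\varsigma\|_*:=\|\int_0^T|\dot\varsigma|\,dt\|_{L^2(\Omega)}$.

**Lemma 2.2 (Play operator).** *If $q_i=\mathcal P\varsigma_i$, then $h|\dot q_i|\le|\dot\varsigma_i|$ almost everywhere, and*
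$$\max_t\|q_1-q_2\|\le C\|\varsigma_1-\varsigma_2\|_*,\qquad|\mathcal V(q_1)-\mathcal V(q_2)|\le C(\|\varsigma_1\|_*+\|\varsigma_2\|_*)\|\varsigma_1-\varsigma_2\|_*.$$

**Lemma 2.3 (From sets to shapes).** *For each $\theta\in(0,1)$ there is $C_\theta$ with the following property. For every measurable $E\subset\Omega$ there are shapes $\omega_j$, sets $R_j\supset\Omega\setminus\omega_j$, and linear maps $\Theta_j:H\to H$ such that*
$$|R_j\triangle(\Omega\setminus E)|\to0,\qquad|\omega_j\cap R_j|=\theta|R_j|,\qquad\Theta_j\mathcal S_f(\Omega)\subset\mathcal S_f(\omega_j)\quad\forall f\in G,$$
$$\Theta_j\sigma=\sigma\ \text{ outside }R_j,\qquad\|\Theta_j\sigma\|_{L^2(R_j)}\le C_\theta\|\sigma\|_{L^2(R_j)}.$$

In particular, $\limsup_j|\omega_j\triangle E|\le\theta|\Omega|$. If $\sigma$ belongs to $H$ or to $H^1_*(H)$ and vanishes outside $E$, then $\Theta_j\sigma\to\sigma$ in that space.

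**Lemma 2.4 (Bounded self-stresses).** *If $\omega$ is a shape, bounded fields are dense in $\mathcal S_0(\omega)$.*

## 3. The Topology Optimization problem and its relaxation

**Definition 3.1 (Histories).** Fix a load $g$. An *admissible history* is a triple $(E,\sigma,p)$, with $E\subset\Omega$ measurable and $(\sigma,p)\in H^1_*(H\times H_D)$, such that $\sigma(t)\in\mathcal S_{g(t)}(E)$ for all $t$, $p=0$ outside $E$, and (1.2) holds. Histories *converge* if
$$|E_j\triangle E|+\max_t\big(\|\sigma_j-\sigma\|+\|p_j-p\|\big)+|\mathcal V(p_j)-\mathcal V(p)|\to0.$$
The *evolution of a shape* $\omega$ is the history $(\omega,\sigma,p)$ solving (1.1)–(1.4). An admissible history is *attainable* if it is a limit of evolutions of shapes under the same load $g$.

By (2.1), the evolution of $\omega$ is the $(\Lambda_\omega g,\mathcal S_0(\omega))$-evolution. The convergence above is metric, so attainable histories form a closed set.

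**Definition 3.2 (Independent loads).** For a finite signed Borel measure $\alpha$ on $(0,T]$ and a continuous function $\phi$ on $[0,T]$ with values in a Hilbert space, write $\phi_\alpha:=\int\phi\,d\alpha$. Let $\mathcal N(g):=\{\alpha:g_\alpha=0\}$. The load is *independent* if $\mathcal N(g)=\{0\}$.

We can now state the main results.

**Theorem 3.3 (Full relaxation).** *Every admissible history is attainable if and only if the load is independent.*

**Theorem 3.4 (Arbitrary loads).** *Every attainable history satisfies*
$$\langle\mathbb A\sigma(t)+p(t),\sigma_\alpha\rangle=0\qquad\text{for all }t\in[0,T],\ \alpha\in\mathcal N(g).\tag{3.1}$$
*Conversely, every admissible history satisfying (1.3) and (3.1) is attainable. If $g$ takes values in a finite-dimensional space, there are no other attainable histories.*

Traces of $\mathcal U(\Omega)$ are dense in $G$. Hence $\mathcal N(g)$ is the annihilator of
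$$Z(g):=\{t\mapsto\langle g(t),v\rangle:\ v\in\mathcal U(\Omega)\}\subset C_0:=\{c\in C[0,T]:c(0)=0\},$$
and independence means that $Z(g)$ is dense in $C_0$.

**Proposition 3.5 (Examples).** *Independent loads form a dense $G_\delta$ subset of $H^1_*(G)$. They include every moving load $g(t,x)=s(t)g_0(x-tb)$ supported in a flat part of $\Gamma_N$, where $b\ne0$ is tangential, $g_0\in H^1$ is nonzero and compactly supported, and $s\in H^1_*(\mathbb R)$ is positive on $(0,T]$.*

*Proof.* Fix a polynomial $c\in C_0$ and $\varepsilon>0$. The loads with $\operatorname{dist}(c,Z(g))<\varepsilon$ form an open set. To see that it is dense, approximate a given load by one of finite rank and add $c(t)\psi$, where $\psi\ne0$ is small and orthogonal to its range. Baire's theorem gives the first claim.

For a moving load, the Fourier transform of $g_\alpha$ is $\hat g_0(\xi)\int e^{-it\xi\cdot b}s(t)\,d\alpha(t)$. Both factors are entire, so $g_\alpha=0$ forces $s\alpha=0$. ∎

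For $\ell,\beta\ge0$, consider the target functional
$$\mathcal J(E,\sigma,p):=\mathcal Q(\sigma(T),p(T))+\mathcal V(p)+\ell|E|+\beta\max_t\mathcal Q(\sigma(t),p(t)).$$
For the evolution of a shape, the energy balance identifies the sum of the first two terms with $\int_0^T\langle g,\dot u\rangle\,dt$. The choice $\beta=0$ therefore gives (1.5), while $\beta>0$ also penalizes the peak stored energy.

Let $I(g)$ be the infimum of $\mathcal J$ over evolutions of shapes, and $I_*(g)$ its infimum over admissible histories. The second problem contains no evolution law and is convex for fixed $E$. We do not claim that these infima are attained.

We call $g$ *monotone proportional* if $g(t)=s(t)g_1$, with $g_1\ne0$ and $s$ nondecreasing from $0$ to $1$.

**Theorem 3.6 (Optimal value).** *The function $I_*$ is continuous on $H^1_*(G)$, and $I_*(g)=\liminf_{g'\to g}I(g')\le I(g)$ for every load. Moreover:*

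(a) *If $g$ is independent, then $I(g)=I_*(g)$.*

(b) *If $g$ is monotone proportional, then, with $\pi(\sigma):=(|\operatorname{dev}\sigma|-d)_+/h$,*
$$I(g)=I_*(g)=\inf_{\sigma\in\mathcal S_{g_1}(\Omega)}\int_\Omega\Big(\frac{1+\beta}2\big(\mathbb A\sigma\cdot\sigma+h\pi(\sigma)^2\big)+d\,\pi(\sigma)+\ell\,1_{\{\sigma\ne0\}}\Big)dx.\tag{3.2}$$

(c) *For an isotropic spherical shell, $\beta=0$, and small $\ell$, there is a proportional load with one partial unloading such that $I(g)>I_*(g)$. In particular, $I$ can be discontinuous.*

## 4. Relaxation of compatibility

The aim of this section is the following result, from which Theorem 3.4 will be deduced.

**Theorem 4.1.** *Let $E$ be measurable, $V\subset\mathcal S_0(E)$ a closed subspace, and $\Sigma\in H^1_*(H)$. Assume that $\Sigma(t)\in\mathcal S_{g(t)}(E)$ for all $t$ and that $\Sigma_\alpha=0$ for all $\alpha\in\mathcal N(g)$. If $(\sigma,p)$ is the $(\Sigma,V)$-evolution, then $(E,\sigma,p)$ is attainable.*

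A *structure* is a family $\mathcal S_f=\Lambda f+V$, $f\in G$, where $\Lambda:G\to H$ is bounded and linear and $V$ is a closed subspace. Its evolution is the $(\Lambda g,V)$-evolution.

We write $\mathcal S^j\to\mathcal S$ if $\mathcal S^j_f\to\mathcal S_f$ in the sense of Mosco for every $f$. This means that weak cluster points of sequences $\sigma_j\in\mathcal S_f^j$ belong to $\mathcal S_f$, and that each element of $\mathcal S_f$ is a strong limit of such a sequence. Mosco convergence implies strong convergence of nearest-point projections [5]. Thus $\Pi_j\to\Pi$ and $(1-\Pi_j)\Lambda_j\to(1-\Pi)\Lambda$ strongly. By uniform boundedness and Lemma 2.1(a), *convergence of structures implies convergence of their evolutions*.

Call $m\in H$ *cubical in $\omega$* if $m=\sum_{Q\in\mathcal R}M_Q1_Q$, where $M_Q\in\mathbb M_S$ and $\mathcal R$ is a finite family of closed grid cubes contained in $\omega$ and connected through common faces. Since a shape is connected, these fields are dense in $L^2(\omega;\mathbb M_S)$.

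**Proposition 4.2 (One constraint).** *Let $\omega$ be a shape, and let $m$ be cubical in $\omega$ and not orthogonal to $\mathcal S_0(\omega)$. There are shapes $\omega_j\subset\omega$ with $|\omega\setminus\omega_j|\to0$ and $\mathcal S(\omega_j)\to\mathcal S(\omega)\cap m^\perp$.*

*Proof.* We work with pairs consisting of a strain $e\in H$ and a boundary displacement. Set
$$X(O):=\{(e,u|_{\Gamma_N}):\ u\in\mathcal U(O),\ e=e(u)\text{ in }O\},$$
$$X:=\{(e,u|_{\Gamma_N}):\ u\in\mathcal U(\omega),\ a\in\mathbb R,\ e=e(u)+am\text{ in }\omega\}.$$
Write $Y_j\rightsquigarrow Y$ if, along any subsequence, pairs $(e_j,y_j)\in Y_j$ with $e_j$ bounded have a further subsequence such that $e_j\rightharpoonup e$ in $H$, $y_j\to y$ in $G$, and $(e,y)\in Y$. We shall construct shapes $\omega_j\subset\omega$ and fields $z_j\in\mathcal U(\omega_j)$, vanishing near $\partial\Omega$, with
$$|\omega\setminus\omega_j|\to0,\qquad X(\omega_j)\rightsquigarrow X,\qquad\|e(z_j)-m\|_{L^2(\omega_j)}\to0.\tag{4.1}$$

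*Step 1: walls and islands.* Rescale so that the cubes have side $1$, and let $R$ be their union. Let $k\ge5$ and $r:=k^{-2}$. The *core* $Q^k$ of $Q\in\mathcal R$ is the concentric open cube of side $1-2r$. The *wall* is $R\setminus\bigcup Q^k$.

Divide each face $F$ of each $Q$, with normal $\nu$, into $k^{n-1}$ equal squares. For each of these, let $P$ be the concentric square of half the side. The part of the wall in $P+[-r,r]\nu$ is an *island*. Since $r<1/(4k)$, the islands are disjoint and each crosses a flat part of the wall.

Choose linearly independent $s_1,s_2\in\mathbb R^n$ such that none of $s_1$, $s_2$, $s_1-s_2$ is parallel to a coordinate axis. Define $\mu:=s_2$ on the islands, $\mu:=s_1$ on the rest of the wall, and $\mu:=0$ elsewhere. Let $K$ be the closed jump set of $\mu$. It is a finite union of faces of a finer grid. The components of $\omega\setminus K$ will be called *blocks*. Put
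$$v:=\sum_Q1_{Q^k}M_Qx,\qquad m_k:=\sum_Q1_{Q^k}M_Q,\qquad w_\delta:=v+\mu/\delta,$$
so that $e(w_\delta)=m_k$ in $\omega\setminus K$. For $w=\mu$ or $w=w_\delta$, let
$$\mathcal U_w:=\{u\in\mathcal U(\omega\setminus K):\ [u](x)\in\mathbb R[w](x)\text{ for a.e. }x\in K\},$$
where brackets denote jumps.

*Step 2: if $u\in\mathcal U_\mu$ and $e(u)=0$, then $u\in\mathbb R\mu$.* On each block, $u$ is a rigid motion. Consider two blocks sharing part of a face with normal $\nu$. The difference $Wx+c$ of their motions is parallel to $s=[\mu]$ on this part.

If $b\perp s$, then $b\cdot W\tau=0$ for all tangential $\tau$, so $Wb\parallel\nu$. Since $b\cdot Wb=0$, it follows that $Wb=0$ whenever $b\cdot\nu\ne0$. Such vectors $b$ span $s^\perp$, because $s\nparallel\nu$. The skew matrix $W$ therefore vanishes. One block is clamped, so $u$ is a constant $u_B$ on every block $B$.

For adjacent blocks, write $u_B-u_{B'}=a_{BB'}(\mu_B-\mu_{B'})$. Three mutually adjacent blocks carry the three non-collinear values $0,s_1,s_2$ of $\mu$. Summing around such a triangle shows that its three ratios $a_{BB'}$ agree.

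An island and a neighbouring wall block form a triangle with each of the two blocks on either side of the wall. Every adjacent pair lies in one of these triangles. The triangles containing a given core are linked through common pairs, as the boundary of the core is connected. Neighbouring cubes share an island–wall pair. Finally, each triangle with a block outside $R$ shares such a pair with a triangle containing a core. All ratios are therefore equal to one number $a$, and $u=a\mu$.

*Step 3: thin walls.* Define $X_k$ like $X$, with $\mathcal U_\mu$ and $m_k$ in place of $\mathcal U(\omega)$ and $m$. We claim that $X_k\rightsquigarrow X$.

Let $e_k=e(u_k)+a_km_k$ be bounded in $L^2(\omega)$. Let $N_k$ be the sum of $|a_k|$ and the $H^1$ norms of $u_k$ on the cores and on $\omega\setminus R$. Suppose first that $N_k$ is bounded. Along a subsequence we obtain limits $a$ and $u$, with $u$ of class $H^1$ in each cube and in $\omega\setminus R$.

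Fix a face $F$ of a cube, $i\in\{1,2\}$, and $b\perp s_i$ with $b\cdot\nu=1$. Let $F'$ be a compact subset of the relative interior of $F$. Let $F_k$ consist of those $x\in F'$ for which $x+[-r,r]b$ meets the wall only where $\mu=s_i$. The function $u_k\cdot b$ does not jump along these segments, and $\partial_b(u_k\cdot b)=e(u_k)b\cdot b$. Hence
$$\int_{F_k}\big|(u_k(x+rb)-u_k(x-rb))\cdot b\big|^2\le Cr\int_{\omega\setminus K}|e(u_k)|^2\to0.$$
As $kr\to0$, the functions $1_{F_k}$ converge weakly* on $F'$ to a positive constant. The translated traces converge strongly in $L^2(F')$. Thus $[u]\cdot b=0$ on $F$. It follows that $[u]$ is parallel to both $s_1$ and $s_2$, so $u\in\mathcal U(\omega)$, as required.

If $N_k\to\infty$ along a subsequence, divide by $N_k$. The limit then satisfies $e(u)+am=0$. By (2.1) and the assumption on $m$, we have $a=0$ and $u=0$. Rellich's theorem and Korn's inequality, whose constants are uniform on the cores, contradict the normalization. This proves the claim.

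The same argument shows that $N_k\le C\|e_k\|_{L^2(\omega)}$ for large $k$. In particular, for such $k$,
$$u\in\mathcal U_\mu,\quad e(u)+am_k=0\quad\Longrightarrow\quad a=0.\tag{4.2}$$

*Step 4: a large lever ratio.* Fix such a $k$ and put
$$X_{k,\delta}:=\{(e,u|_{\Gamma_N}):u\in\mathcal U_{w_\delta},\ e=e(u)\text{ in }\omega\setminus K\}.$$
Every $u\in\mathcal U_{w_\delta}$ can be written as $u=aw_\delta+u'$, with $u'\in\mathcal U_{w_\delta}$ and $\int u'\cdot\mu=0$. For small $\delta$ we have, with $C$ independent of $\delta$,
$$|a|+\|u'\|_{H^1(\omega\setminus K)}\le C\|e(u)\|_{L^2(\omega\setminus K)}.\tag{4.3}$$
Otherwise, normalize the left side and let $\delta\to0$. The set $\omega\setminus K$ is a finite union of Lipschitz domains, so Korn's inequality and Rellich's theorem give a nonzero strong limit $(a,u')$. Since $\delta[w_\delta]\to[\mu]$ uniformly, $u'\in\mathcal U_\mu$. Also $e(u')+am_k=0$. By (4.2), Step 2, and $\int u'\cdot\mu=0$, the limit is zero, a contradiction.

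As $w_\delta$ vanishes near $\partial\Omega$, estimate (4.3) gives $X_{k,\delta}\rightsquigarrow X_k$ as $\delta\to0$. It also shows that $\mathcal U_{w_\delta}$ has no nonzero element with zero strain.

*Step 5: bars.* Fix $k$ and a small $\delta$, so that the jump of $w:=w_\delta$ is nowhere parallel to the normal of $K$. Constants in this step may depend on $k$ and $\delta$. For small $\varepsilon$, put $\gamma:=\varepsilon^n$ and remove from $\omega$ the closed $\gamma$-neighbourhood $K_\gamma$ of $K$ in the maximum norm.

Tile each grid face of $K$ by squares $P$ of side $N\gamma$, leaving a border of width between $3\gamma$ and $C\gamma$. Let $s_P$ be the value of $[w]$ at the centre of $P$. Choose a basis $b_1,\dots,b_{n-1}$ of $s_P^\perp$ with $b_i\cdot\nu=1$. These bases can be chosen uniformly bounded and uniformly independent. For a fixed large $N$, the box $P+[-\gamma,\gamma]\nu$ contains $n-1$ disjoint circular bars of radius $\varepsilon\gamma$, with directions $b_i$, joining its bottom to its top.

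Let $O_\varepsilon$ be the union of $\omega\setminus K_\gamma$ and all bars. It is open and connected, and $|\omega\setminus O_\varepsilon|\to0$.

For $u\in\mathcal U(O_\varepsilon)$, let $u_P^\pm$ be its mean on $P^\pm:=P\pm(\gamma,2\gamma)\nu$. Integration along the $i$-th bar and the trace and Poincaré inequalities on $P^\pm$ give
$$(\varepsilon\gamma)^{n-1}|(u_P^+-u_P^-)\cdot b_i|^2\le C\gamma\Big(\int_{\text{bar}}|e(u)|^2+\int_{P^+\cup P^-}|\nabla u|^2\Big).$$
Summing and using $\gamma\varepsilon^{1-n}=\varepsilon$, we find
$$\sum_P\mathcal H^{n-1}(P)\operatorname{dist}^2(u_P^+-u_P^-,\mathbb Rs_P)\le C\varepsilon\Big(\int_{O_\varepsilon}|e(u)|^2+\int_{\omega\setminus K_\gamma}|\nabla u|^2\Big).$$
Consequently, sequences with bounded strain which are bounded in $H^1(\omega\setminus K_\gamma)$ have their limits in $\mathcal U_w$.

The set $\omega\setminus K_\gamma$ is the union of a fixed Lipschitz set and a fixed number of boxes which do not degenerate as $\gamma\to0$. Korn's inequality and Rellich's theorem therefore apply uniformly. Since $\mathcal U_w$ has no nonzero element with zero strain, the normalization argument of Step 3 shows that bounded strain implies the required $H^1$ bound. Hence $X(O_\varepsilon)\rightsquigarrow X_{k,\delta}$.

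We next extend $w$ across the bars by bending them. Consider a bar with midpoint $x_0$ and unit direction $\hat b=b_i/|b_i|$. Let $w^\pm$ be the affine functions representing $w$ on the two sides. Choose a smooth $\psi$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. With $\xi:=(x-x_0)\cdot\hat b/\gamma$, set
$$z:=w^-+\psi(\xi)(w^+-w^-)-\gamma^{-1}\psi'(\xi)\big(s_P\cdot(x-x_0)\big)\hat b$$
in the bar, and $z:=w$ in $\omega\setminus K_\gamma$. Then $z\in\mathcal U(O_\varepsilon)$. In the bar,
$$e(z)=(1-\psi)e(w^-)+\psi e(w^+)+\frac{\psi'}\gamma\,\hat b\odot(w^+-w^--s_P)-\frac{\psi''}{\gamma^2}\big(s_P\cdot(x-x_0)\big)\hat b\otimes\hat b,$$
where $\odot$ is the symmetrized tensor product. Here $|w^+-w^--s_P|\le C\gamma$. Since $s_P\perp\hat b$, also $|s_P\cdot(x-x_0)|\le C\varepsilon\gamma$. The bars have total volume at most $C\gamma\varepsilon^{n-1}$, and so
$$\|e(z)-m_k\|^2_{L^2(O_\varepsilon)}\le C\gamma\varepsilon^{n-1}(1+\varepsilon^2\gamma^{-2})\le C\varepsilon.$$

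*Step 6: conclusion.* Exhaust $O_\varepsilon$ by an increasing sequence of shapes $O^i$. Korn's inequality on each $O^i$ gives $X(O^i)\rightsquigarrow X(O_\varepsilon)$. The limit displacement belongs to $H^1(O_\varepsilon)$ because this set is a finite union of Lipschitz domains.

Give the product of the unit ball of $H$ and the space $G$ a metric inducing the weak topology on the first factor and the strong topology on the second. Restrict all spaces of pairs to $\|e\|\le1$. Then $Y_j\rightsquigarrow Y$ implies $\sup_{y\in Y_j}\operatorname{dist}(y,Y)\to0$. The converse holds for $Y=X$, whose restriction is compact. By the triangle inequality we may therefore choose $k,\delta,\varepsilon,i$, in this order, to obtain (4.1).

Suppose that $\sigma_j\in\mathcal S_f(\omega_j)$ and $\sigma_j\rightharpoonup\sigma$ along a subsequence. Then $\sigma\in\mathcal S_f(\omega)$. Moreover $\int_{\omega_j}\sigma_j\cdot e(z_j)=0$, so $\sigma\perp m$.

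Conversely, let $\sigma\in\mathcal S_f(\omega)\cap m^\perp$, and let $\sigma_j$ be its orthogonal projection onto $\mathcal S_f(\omega_j)$. If $\sigma_j\ne\sigma$, then by (2.1) the field $e_j:=(\sigma-\sigma_j)/\|\sigma-\sigma_j\|$ equals $e(u_j)$ in $\omega_j$ for some $u_j\in\mathcal U(\omega_j)$. By (4.1), every subsequence has a further subsequence along which
$$\|\sigma-\sigma_j\|=\langle\sigma,e_j\rangle-\langle f,u_j\rangle\to\int_\omega\sigma\cdot(e(u)+am)-\langle f,u\rangle=0.\qquad∎$$

**Corollary 4.3 (Finitely many constraints).** *Let $\omega$ be a shape, and let $m_1,\dots,m_k\in H$ be linearly independent as functionals on $\mathcal S_0(\omega)$. If $(\sigma,p)$ is the evolution of $\mathcal S(\omega)\cap\{m_1,\dots,m_k\}^\perp$, then $(\omega,\sigma,p)$ is attainable.*

*Proof.* We first note that finite intersections are stable. Suppose that $\mathcal S^j\to\mathcal S$, that $m_i^j\to m_i$, and that the $m_i$ are independent on $\mathcal S_0$. Approximating a dual system in $\mathcal S_0$ gives, for large $j$, bounded sequences $\tau_i^j\in\mathcal S_0^j$ with $\langle m_l^j,\tau_i^j\rangle=\delta_{li}$. Subtracting $\sum_i\langle m_i^j,\sigma_j\rangle\tau_i^j$ from a recovery sequence $\sigma_j$ shows that
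$$\mathcal S^j\cap\{m_i^j\}^\perp\to\mathcal S\cap\{m_i\}^\perp.$$

We now argue by induction on $k$, for all shapes at once. The case $k=0$ is trivial. By density and the observation above, we may assume that $m_k$ is cubical. Take $\omega_j$ from Proposition 4.2 with $m=m_k$. For large $j$, the induction hypothesis applies to $\mathcal S(\omega_j)\cap\{m_1,\dots,m_{k-1}\}^\perp$, and these structures converge to the desired one. ∎

*Proof of Theorem 4.1.* We make several reductions, using each time Lemma 2.1 and the closedness of the attainable histories.

By exhaustion, we may assume that $V$ has finite dimension $r$. Apply $\Theta_j$ from Lemma 2.3 to both $\Sigma$ and $V$. The condition $\Sigma_\alpha=0$ is preserved by linearity. Letting $j\to\infty$ and then $\theta\to0$, we may assume that $E=\omega$ is a shape. By Lemma 2.4, we may also assume that $V$ consists of bounded fields.

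Choose a basis $\tau_1,\tau_2,\dots$ of $\mathcal S_0(\omega)$, orthonormal for $\langle\mathbb A\cdot,\cdot\rangle$, consisting of bounded fields, and such that $\tau_1,\dots,\tau_r$ span $V$. Then
$$\Sigma(t)=\Lambda_\omega g(t)+\sum_ic_i(t)\tau_i,\qquad c_i(t)=\langle\mathbb A\Sigma(t),\tau_i\rangle,$$
with convergence in $H^1_*(H)$. The terms with $i\le r$ do not affect the evolution. By truncation we may retain only those with $r<i\le N$.

Each $c_i$ is annihilated by $\mathcal N(g)$. By the Hahn–Banach theorem, it is a uniform limit of elements of $Z(g)$. Since the $\tau_i$ are bounded, Lemma 2.1(b) allows us to assume that
$$c_i(t)=\langle g(t),v_i\rangle,\qquad v_i\in\mathcal U(\Omega),\quad r<i\le N.$$
Put $v_i:=0$ for $i>N$, and $m_i:=\mathbb A\tau_i-e(v_i)$ for $i>r$. For $\sigma\in\mathcal S_f(\omega)$ we have
$$\langle m_i,\sigma\rangle=\langle\mathbb A\tau_i,\sigma\rangle-\langle f,v_i\rangle.$$
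Thus the $m_i$ are independent on $\mathcal S_0(\omega)$, and for $k\ge N$
$$\mathcal S_{g(t)}(\omega)\cap\{m_{r+1},\dots,m_k\}^\perp=\Sigma(t)+V_k,\qquad V_k:=V+\overline{\operatorname{span}}\{\tau_i:i>k\}.$$
By Corollary 4.3, the $(\Sigma,V_k)$-evolution is attainable. Since $V_k$ decreases to $V$, Lemma 2.1(a) concludes the proof. ∎

*Proof of Theorem 3.4.* For the evolution of a shape $\omega$ and $\alpha\in\mathcal N(g)$, we have $\sigma_\alpha\in\mathcal S_0(\omega)$. This gives (3.1), which passes to limits.

Conversely, let $(E,\sigma,p)$ be admissible and satisfy (1.3) and (3.1). Let $V\subset\mathcal S_0(E)$ be the closure of $\{\sigma_\alpha:\alpha\in\mathcal N(g)\}$, and put $\Sigma:=(1-\Pi)\sigma$. Then $\Sigma_\alpha=0$ for $\alpha\in\mathcal N(g)$, and $(\sigma,p)$ is the $(\Sigma,V)$-evolution. Theorem 4.1 applies.

Finally, suppose that the range of $g$ is finite-dimensional. Write $g(t)=\sum_ic_i(t)g(t_i)$, with finitely many times $t_i$ and $c_i\in H^1(0,T)$. Let evolutions of shapes $\omega_j$ converge to $(E,\sigma,p)$. The fields $\Lambda_{\omega_j}g(t_i)=(1-\Pi_j)\sigma_j(t_i)$ are bounded in $H$. By (2.3), $\dot p_j\rightharpoonup\dot p$ in $L^2(0,T;H_D)$. Therefore
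$$\mathcal V(p)=\lim_j\int_0^T\langle\rho_j,\dot p_j\rangle\,dt=\int_0^T\langle\rho,\dot p\rangle\,dt.$$
Together with $|\rho|\le d$, this is (1.3). ∎

## 5. Relaxation of the flow rule

In this section we show that, once compatibility is set aside, the flow rule places no restriction on limits.

**Theorem 5.1.** *For every load, the admissible histories satisfying (1.3) are dense among all admissible histories.*

The proof rests on self-equilibrated pulses which are small in $L^2$ at each time, yet take almost every material point around a prescribed loop in stress space. They are built from laminates in the wave cone of the divergence [21]. Every deviatoric matrix enters this cone after a suitable pressure is added.

**Lemma 5.2 (Pulses).** *Let $\omega$ be a shape, $A,B\in L^2(\omega;\mathbb M_D)$, $\eta>0$, and let $J\subset[0,T]$ be a nondegenerate closed interval. There are $\tau\in H^1_0(J;\mathcal S_0(\omega))$ and $\zeta\in H^1_0(J;L^2(\omega;\mathbb M_D))$, extended by zero, such that*
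$$\max_t\|\tau(t)\|\le\eta,\qquad\|\operatorname{dev}\tau-\zeta\|_*\le\eta.$$
*For almost every $x\in\omega$, the path $\zeta(\cdot,x)$ runs once, with pauses, through the polygon*
$$0\to A(x)\to A(x)+B(x)\to A(x)\to0.$$

*Proof.* We first claim that, given $N\in\mathbb N$ and $\eta'>0$, there are a partition $S_1,\dots,S_N$ of $\omega$ and fields $\tau^i\in\mathcal S_0(\omega)$ with
$$\|\operatorname{dev}\tau^i-(1_{S_i}-\tfrac1N)A\|\le\eta',\qquad\|\tau^i\|\le CN^{-1/2}\|A\|+\eta',\tag{5.1}$$
where $C$ depends only on $n$.

By approximation, we may take $A$ constant on each of finitely many disjoint cubes in $\omega$ and zero elsewhere. The complement of the cubes is assigned to $S_1$. On each cube, choose a unit eigenvector $\xi$ of $A$ and set $\hat A:=A-(A\xi\cdot\xi)\mathrm{Id}$. Then $\hat A\xi=0$, $\operatorname{dev}\hat A=A$, and $|\hat A|\le C|A|$.

In this cube, let $S_i$ be the set where the fractional part of $jx\cdot\xi$ lies in $[\frac{i-1}N,\frac iN)$. The field $\phi_j:=(1_{S_i}-\frac1N)\hat A$ is divergence free in the cube and tends weakly to zero as $j\to\infty$. The mean of $|\phi_j|^2$ has a limit at most $|\hat A|^2/N$. For a smooth cutoff $0\le\chi\le1$ compactly supported in the cube,
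$$\int\chi\phi_j\cdot e(v)=-\int\phi_j\nabla\chi\cdot v\to0,$$
uniformly for $v\in\mathcal U(\omega)$ with $\|e(v)\|_{L^2(\omega)}\le1$, by Rellich's theorem. By (2.1), $\operatorname{dist}(\chi\phi_j,\mathcal S_0(\omega))\to0$. Take $\chi$ close to $1$ in $L^2$ and then $j$ large. Projecting onto $\mathcal S_0(\omega)$ and summing over the cubes proves (5.1).

Suppose now that $B=0$. On a partition of $J$, let $\tau$ and $\zeta$ be the piecewise affine paths through
$$0,\tau^1,\dots,\tau^N,0\qquad\text{and}\qquad0,1_{S_1}A,\dots,1_{S_N}A,0.$$
Each $\zeta(\cdot,x)$ goes once from $0$ to $A(x)$ and back. At the interior nodes, $\operatorname{dev}\tau-\zeta$ is within $\eta'$ of the same field $-A/N$. Hence
$$\|\operatorname{dev}\tau-\zeta\|_*\le2\|A\|/N+2N\eta'.$$
Choose $N$ large and then $\eta'$ small.

For general $B$, perform this construction with tolerance $\eta/2$ and insert a pause at each interior node. During the $i$-th pause, add a pulse of the kind just constructed, with amplitude $1_{S_i}B$ and tolerance $\eta/(2N)$. ∎

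*Proof of Theorem 5.1.* Let $(E,\sigma,p)$ be admissible. In the notation of Lemma 2.3, define
$$\sigma_j:=\Theta_j\sigma,\qquad p_j:=p\ \text{ outside }R_j,\qquad p_j:=h^{-1}\operatorname{dev}\sigma_j\ \text{ in }R_j.\tag{5.2}$$
The histories $(\omega_j,\sigma_j,p_j)$ are admissible, and $(\sigma_j,p_j)\to(\sigma,p)$ in $H^1_*(H\times H_D)$. We may thus assume that $E=\omega$ is a shape. Replacing $p$ by $(1-\varepsilon)p+\varepsilon h^{-1}\operatorname{dev}\sigma$, we may also assume that
$$|\operatorname{dev}\sigma-hp|\le(1-\varepsilon)d\quad\text{for some }\varepsilon\in(0,1).\tag{5.3}$$

Put $t_i:=iT/k$ and
$$\lambda_k(x):=\max_i\int_{t_{i-1}}^{t_i}(|\dot\sigma|+h|\dot p|)\,dt,\qquad\omega^k:=\{x\in\omega:\lambda_k(x)\le\varepsilon d\}.$$
By the Cauchy–Schwarz inequality, $\lambda_k\to0$ in $L^2(\Omega)$. Thus $|\omega\setminus\omega^k|\to0$.

On $\omega^k$, let $\nu_i$ be the unit direction of $p(t_i)-p(t_{i-1})$, or zero where this difference vanishes, and define
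$$A_i:=hp(t_{i-1})+d\nu_i-\operatorname{dev}\sigma(t_i),\qquad B_i:=h\big(p(t_i)-p(t_{i-1})\big).$$
Set $A_i=B_i=0$ elsewhere. Then $|A_i|\le2d$ and $|B_i|\le d$.

For small $\kappa,\eta>0$, let $(\tau_i,\zeta_i)$ be the corresponding pulse on $J_i:=[t_i-\kappa,t_i]$. Let $\sigma^\kappa$ run through $\sigma|_{[t_{i-1},t_i]}$ during $[t_{i-1},t_i-\kappa]$, by an affine change of time, and remain constant on $J_i$. Then $\|\sigma^\kappa-\sigma\|_*\to0$ as $\kappa\to0$. Put
$$\varsigma:=\operatorname{dev}\sigma^\kappa+\sum_i\zeta_i,\qquad q:=\mathcal P\varsigma.$$

We can compute $q$ on $\omega^k$ by induction. Suppose that $q(t_{i-1})=p(t_{i-1})$. By (5.3) and the definition of $\omega^k$, the input $\varsigma$ stays in the ball of radius $d$ about $hp(t_{i-1})$ until the pulse starts. During the pulse, the following happens.

1. The input moves inside this ball to $hp(t_{i-1})+d\nu_i$, and $q$ does not change.
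2. It moves along the outer normal to $hp(t_i)+d\nu_i$. Meanwhile $q$ moves along the segment from $p(t_{i-1})$ to $p(t_i)$.
3. It returns through $hp(t_i)+(d-|B_i|)\nu_i$ to $\operatorname{dev}\sigma(t_i)$. Both points lie in the ball of radius $d$ about $hp(t_i)$, so $q$ does not change.

It follows that
$$|q-p|\le2\lambda_k/h,\qquad\int_0^T|\dot q|\,dt\le\int_0^T|\dot p|\,dt\qquad\text{on }\omega^k.$$
On $\omega\setminus\omega^k$ the $\zeta_i$ vanish, and Lemma 2.2 gives $h\int_0^T|\dot q|\,dt\le\int_0^T|\dot\sigma|\,dt$. Consequently, as $k\to\infty$ and uniformly in $\kappa$ and $\eta$,
$$\max_t\|q-p\|\to0,\qquad\limsup\mathcal V(q)\le\mathcal V(p).\tag{5.4}$$

Finally, set $\sigma':=\sigma+\sum_i\tau_i$ and $p':=\mathcal P\operatorname{dev}\sigma'$. The history $(\omega,\sigma',p')$ is admissible and satisfies (1.3). Moreover,
$$\max_t\|\sigma'-\sigma\|\le\eta,\qquad\|\operatorname{dev}\sigma'-\varsigma\|_*\le\|\sigma-\sigma^\kappa\|_*+k\eta,\qquad\|\varsigma\|_*\le\|\sigma\|_*+6kd|\Omega|^{1/2}.$$
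By Lemma 2.2, for each $k$ we can choose $\kappa$ and $\eta\le1/k$ so that $\max_t\|p'-q\|$ and $|\mathcal V(p')-\mathcal V(q)|$ are at most $1/k$. The conclusion follows from (5.4) and the lower semicontinuity of $\mathcal V$. ∎

*Proof of Theorem 3.3.* If $g$ is independent, condition (3.1) is empty. By Theorem 3.4, every admissible history satisfying (1.3) is attainable. By Theorem 5.1 and closedness, so is every admissible history.

If $0\ne\alpha\in\mathcal N(g)$, choose $c\in H^1_*(\mathbb R)$ with $c_\alpha=1$, and $0\ne\tau\in\mathcal S_0(\Omega)$. The history
$$E=\Omega,\qquad\sigma=\Lambda_\Omega g+c\tau,\qquad p=h^{-1}\operatorname{dev}\sigma$$
is admissible, and $\sigma_\alpha=\tau$. If it were attainable, integrating (3.1) against $\alpha$ would give $\langle\mathbb A\tau,\tau\rangle+h^{-1}\|\operatorname{dev}\tau\|^2=0$, which is impossible. ∎

## 6. Optimal values and the vanishing weak phase

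### 6.1. The problem with voids

*Proof of Theorem 3.6.* Clearly $I_*\le I$. Since $\mathcal J$ is continuous for the convergence of histories, (a) follows from Theorem 3.3.

To prove that $I_*$ is continuous, fix $\theta>0$ and a shape $\omega_0$ with $|\omega_0|\le\theta$. Let $(E,\sigma,p)$ be admissible for $g$, with cost $J$, and put $\tau:=\Lambda_{\omega_0}(g'-g)$. Then
$$(E\cup\omega_0,\ \sigma+\tau,\ p+h^{-1}\operatorname{dev}\tau)$$
is admissible for $g'$. If $\|g'-g\|_{H^1}\le1$, its cost is at most $J+\ell\theta+C_\theta(1+\sqrt J)\|g'-g\|_{H^1}$. As $I_*$ is locally bounded and the two loads can be exchanged, continuity follows. Together with (a) and Proposition 3.5, this gives $I_*(g)=\liminf_{g'\to g}I(g')$.

For (b), every admissible history satisfies $|p(T)|\ge\pi(\sigma(T))$ and $\mathcal V(p)\ge d\int_\Omega|p(T)|$. Its cost is therefore at least the integral in (3.2) evaluated at $\sigma(T)$.

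Conversely, given $\sigma_1\in\mathcal S_{g_1}(\Omega)$, apply Theorem 4.1 with $E=\{\sigma_1\ne0\}$, $V=\{0\}$, and $\Sigma(t)=s(t)\sigma_1$. The plastic strain keeps the direction of $\operatorname{dev}\sigma_1$ and has nondecreasing modulus $\pi(s(t)\sigma_1)$. This attainable history has exactly the cost in (3.2).

For (c), let $\Omega=\{1<|x|<2\}$, clamped on the outer sphere and loaded on the inner one by $g_1=P\nu$, with $P>0$. The hydrostatic field $P\,\mathrm{Id}$ belongs to $\mathcal S_{g_1}(\Omega)$. The elastic displacement is a nonzero multiple of $x-2^nx/|x|^n$, so $\sigma^e:=\Lambda_\Omega g_1$ has a bounded nonzero deviator. Choose $P$ and $\vartheta\in(0,1)$ such that
$$\vartheta\|\operatorname{dev}\sigma^e\|_\infty\le d<\|\operatorname{dev}\sigma^e\|_\infty.$$
Let $g=sg_1$, where $s$ is piecewise affine with values $0,1,\vartheta$ at $0,T/2,T$. The piecewise affine stress through $0$, $P\,\mathrm{Id}$, $\vartheta\sigma^e$ is admissible with $p=0$. Hence
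$$I_*(g)\le\mathcal Q(\vartheta\sigma^e,0)+\ell|\Omega|.$$
It suffices to prove that $I(g)>\mathcal Q(\vartheta\sigma^e,0)$ when $\ell=0$.

Suppose not. Since $\vartheta\sigma^e$ has least elastic energy in $\mathcal S_{g(T)}(\Omega)$, there are then shapes $\omega_j$ with $\sigma_j(T)\to\vartheta\sigma^e$, $p_j(T)\to0$, and $\mathcal V(p_j)\to0$. By (2.2) at time $T$, we have $\sigma_j^e:=\Lambda_{\omega_j}g_1\to\sigma^e$. At time $T/2$,
$$h\|p_j\|^2\le\langle\mathsf B_jp_j,p_j\rangle\le\langle\sigma_j^e,p_j\rangle+d\|p_j\|_{L^1}.$$
Thus $p_j(T/2)$ is bounded in $L^2$. It tends to zero in $L^1$, hence weakly in $L^2$, and then strongly by the same inequality. By (2.2), $\sigma_j(T/2)\to\sigma^e$. The yield condition now gives $|\operatorname{dev}\sigma^e|\le d$, a contradiction. ∎

### 6.2. The two-phase problem

For a measurable set $E$ and $\eta\in(0,1)$, put $a:=1_E+\eta1_{\Omega\setminus E}$ and fill $\Omega$ with the material $(a\mathbb C,ah,ad)$. Define $\mathcal J_\eta(E)$ like $\mathcal J$, using the stored energy and dissipation of this two-phase body. Let $I_\eta(g):=\inf_E\mathcal J_\eta(E)$.

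In the setting of [3], $I_\eta(g)$ is the limit of the sharp-interface minima of $\mathcal J_\eta+\kappa\operatorname{Per}$ as $\kappa\to0$. This follows from the density of sets of finite perimeter and the continuous dependence on the design proved in [3, Section 4].

**Theorem 6.1 (Vanishing weak phase).** *Assume that $\beta>0$ or that $g$ is monotone proportional. Then*
$$I_*(g)\le\liminf_{\eta\to0}I_\eta(g)\le\limsup_{\eta\to0}I_\eta(g)\le I(g).$$
*In particular, $I_\eta(g)\to I_*(g)$ for independent loads when $\beta>0$, and $I_\eta(g)$ converges to (3.2) for monotone proportional loads and every $\beta\ge0$.*

*Proof.* For the upper bound, fix a shape $\omega$ and extend its displacement $u$ to $\Omega$ by a bounded linear extension operator. In $\Omega\setminus\omega$, let $(\hat\sigma,p)$ be the response of the solid material to the prescribed strain $e(u)$. With stress $\eta\hat\sigma$ there, these fields solve the two-phase problem for $E=\omega$ with the additional load $v\mapsto\eta\int_{\Omega\setminus\omega}\hat\sigma\cdot e(v)$.

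Compare them with the true two-phase solution $(u^\eta,p^\eta)$, and put
$$Y^2:=\max_t\int_\Omega a\big(|e(u-u^\eta)|^2+|p-p^\eta|^2\big).$$
Monotonicity of the flow rule, followed by an integration by parts in time, gives
$$Y^2\le C\eta\max_t\Big|\int_0^t\!\!\int_{\Omega\setminus\omega}\hat\sigma\cdot e(\dot u-\dot u^\eta)\Big|\le C\sqrt\eta\,Y.$$
Thus $u^\eta\to u$ in $C([0,T];H^1(\omega;\mathbb R^n))$, and the stored energies converge uniformly. The work $\langle g(T),u^\eta(T)\rangle-\int_0^T\langle\dot g,u^\eta\rangle\,dt$ converges as well. This proves the upper bound.

For the lower bound, choose $E=E_\eta$ with $\mathcal J_\eta(E)\le I_\eta(g)+\eta$. Let $(\sigma,p)$ be its two-phase evolution and put $q:=ap$. Then $(\Omega,\sigma,q)$ is admissible. The two-phase dissipation equals $\mathcal V(q)$, and the two-phase stored energy is
$$\int_\Omega\frac1{2a}\big(\mathbb A\sigma\cdot\sigma+h|q|^2\big)\ge\mathcal Q(\sigma,q).$$
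Hence $\|\sigma(t)\|_{L^2(\Omega\setminus E)}\le C\sqrt\eta$ for $t=T$, and for all $t$ if $\beta>0$.

If $\beta>0$, fix a partition of $[0,T]$ and let $(\bar\sigma,\bar q,\bar g)$ be the piecewise affine interpolants of $(\sigma,q,g)$. In the monotone proportional case, take instead $(\bar\sigma,\bar q):=s(t)(\sigma(T),q(T))$ and $\bar g:=g$. In both cases, convexity shows that $(\Omega,\bar\sigma,\bar q)$ is admissible for $\bar g$ and that its energy and dissipation terms have not increased. Furthermore,
$$\|\bar\sigma\|_{H^1(0,T;L^2(\Omega\setminus E))}\le C\sqrt\eta.$$
Apply (5.2) to $(\bar\sigma,\bar q)$, using Lemma 2.3 for the set $E$. This produces admissible histories on $\omega_j$. Letting $j\to\infty$, we obtain
$$I_*(\bar g)\le\mathcal J_\eta(E)+\ell\theta|\Omega|+C\sqrt\eta,$$
where $C$ depends on $\theta$ and the partition, but not on $\eta$ or $E$. Let $\eta\to0$, then $\theta\to0$, and finally refine the partition, using the continuity of $I_*$. ∎

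## Appendix A. Proofs of Lemmas 2.1–2.4

*Proof of Lemma 2.1.* The argument adapts classical continuity estimates for the play operator [13]. The flow rule gives
$$\tfrac12\langle\mathsf B_jp_j(t),p_j(t)\rangle+d\int_0^t\!\!\int_\Omega|\dot p_j|=\int_0^t\langle L_j-L,\dot p_j\rangle+\langle L(t),p_j(t)\rangle-\int_0^t\langle\dot L,p_j\rangle.\tag{A.1}$$
Since $\langle\rho_j-\rho,\dot p_j-\dot p\rangle\ge0$, we also have
$$\tfrac h2\|p_j(t)-p(t)\|^2\le\int_0^t\langle L_j-L-(\mathsf B_j-\mathsf B)p,\ \dot p_j-\dot p\rangle.\tag{A.2}$$

In case (a), $\dot p_j$ is bounded in $L^2(0,T;H_D)$ by (2.3), and the first factor on the right of (A.2) tends to zero in this space. In case (b), the first term on the right of (A.1) can be absorbed into the dissipation. This bounds $p_j$ in $C([0,T];H_D)$ and $\dot p_j$ in $L^1((0,T)\times\Omega)$, while the first factor in (A.2) tends to zero in $L^\infty$.

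In both cases $p_j\to p$ uniformly in time. Convergence of $\sigma_j$ follows from (2.2), and that of $\mathcal V(p_j)$ from (A.1). ∎

*Proof of Lemma 2.2.* Fix $x$ outside a null set and put $\rho_i:=\varsigma_i-hq_i$. The identity $\dot\rho_i\cdot\dot q_i=0$ gives the first claim. Monotonicity gives $\frac{d}{dt}|\rho_1-\rho_2|\le|\dot\varsigma_1-\dot\varsigma_2|$, whence
$$h\max_t|q_1-q_2|\le2\int_0^T|\dot\varsigma_1-\dot\varsigma_2|\,dt.$$
The estimate for $\mathcal V$ follows by subtracting the identities
$$d\int_0^T|\dot q_i|\,dt=\varsigma_i(T)\cdot q_i(T)-\int_0^T\dot\varsigma_i\cdot q_i\,dt-\tfrac h2|q_i(T)|^2$$
and applying the Cauchy–Schwarz inequality in $x$. ∎

*Proof of Lemma 2.3.* Let $R_j$ be the union of the closed dyadic cubes $Q\subset\Omega$ of side $2^{-j}$ with $|Q\cap E|<|Q|/2$. By Lebesgue's theorem, $|R_j\triangle(\Omega\setminus E)|\to0$. Obtain $\omega_j$ by removing from each such $Q$ a concentric closed cube $Q'$ of volume $(1-\theta)|Q|$.

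The frame $F:=\operatorname{int}Q\setminus Q'$ is connected and Lipschitz. By Korn's inequality and scaling, there is a linear extension $v\mapsto\tilde v$ from $H^1(F)$ to $H^1(Q)$ which preserves rigid motions and satisfies
$$\|e(\tilde v)\|_{L^2(Q)}\le C_\theta\|e(v)\|_{L^2(F)}.$$
Set $\Theta_j\sigma:=0$ on $Q'$. On $F$, let $\Theta_j\sigma$ be the Riesz representative in $e(H^1(F))$ of the functional $e(v)\mapsto\int_Q\sigma\cdot e(\tilde v)$. This gives the norm bound.

If $\sigma\in\mathcal S_f(\Omega)$, then $\operatorname{div}\sigma=0$ in $Q$. For $v\in H^1(Q)$, the difference between $v$ and the extension of $v|_F$ belongs to $H^1_0(Q)$. Hence $\int_Q\Theta_j\sigma\cdot e(v)=\int_Q\sigma\cdot e(v)$, and $\Theta_j\sigma\in\mathcal S_f(\omega_j)$. ∎

*Proof of Lemma 2.4.* Let $LD(\omega)$ be the space of $u\in L^1(\omega;\mathbb R^n)$ with $e(u)\in L^1$. Its elements have traces, and $\|u\|_{L^1}\le C\|e(u)\|_{L^1}$ when $u=0$ on $\Gamma_D$ [22]. The strains of such fields therefore form a closed subspace of $L^1(\omega;\mathbb M_S)$. Its annihilator consists of bounded elements of $\mathcal S_0(\omega)$.

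Let $e\in H$ be orthogonal to all bounded elements of $\mathcal S_0(\omega)$. By the Hahn–Banach theorem, $e=e(u)$ in $\omega$ for some $u\in LD(\omega)$ vanishing on $\Gamma_D$. Since $e(u)\in L^2$, Korn's inequality gives $u\in\mathcal U(\omega)$. By (2.1), $e\perp\mathcal S_0(\omega)$. ∎
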